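\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\nl}{\triangleleft}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Degrees of pro-isomorphic and normal subgroup growth]{On the degrees of pro-isomorphic and normal subgroup growth of nilpotent groups}
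\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abscissa of convergence of the pro-isomorphic zeta function of a torsion-free finitely generated nilpotent group is the degree of polynomial growth of its pro-isomorphic subgroups. We determine the range of this invariant: unless the zeta function is constant, the degree is a rational number $\ge 1$, and every such number occurs. In nilpotency class two we find a threshold. Every rational number $\ge 5$ occurs, while the smaller degrees form a sequence increasing to~$5$. We also compute the degree for all $\Q$-indecomposable $D^*$-groups of even Hirsch length, which settles a problem of Berman, Klopsch and Onn. Finally, we show that the degrees of normal subgroup growth of two-generator nilpotent groups are dense in $[2,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting the scene}
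By a \emph{$\cT$-group} we mean a non-trivial, finitely generated, torsion-free nilpotent group. Grunewald, Segal and Smith~\cite{GSS} attached to a $\cT$-group $\Gamma$ the Dirichlet series
\[
 \zeta^*_\Gamma(s)=\sum_{n=1}^\infty a^*_n(\Gamma)\,n^{-s}=\prod_p\zeta^*_{\Gamma,p}(s),
 \qquad *\in\{\le,\nl,\wedge\}.
\]
The coefficients count, respectively, all subgroups, the normal subgroups and the \emph{pro-isomorphic} subgroups of index~$n$; the last are those with the same profinite completion as~$\Gamma$. We write $\alpha^*(\Gamma)$ for the abscissa of convergence. Unless $\zeta^*_\Gamma(s)=1$, it is the degree of polynomial growth of the partial sums $\sum_{n\le N}a_n^*(\Gamma)$. It is then a rational number, by du Sautoy and Grunewald~\cite{dSG} for $*\in\{\le,\nl\}$ and by Hrushovski, Martin and Rideau~\cite{HMR} for $*=\wedge$.

Which rational numbers occur? The degree $\alpha^\le(\Gamma)$ is bounded below by an increasing linear function of the Hirsch length~\cite{Kl}. No such bound holds for the other two degrees. Berman, Klopsch and Onn~\cite{BKO18} showed that the values of $\alpha^\wedge$ on class-two groups have infinitely many cluster points. In~\cite{BKO} they turned to $D^*$-groups, that is, class-two $\cT$-groups with centre of rank two. By Grunewald and Segal~\cite{GS}, the $\Q$-indecomposable ones of even Hirsch length are parametrised, up to commensurability, by powers $f^\ell$ of irreducible polynomials. The paper~\cite{BKO} finds $\alpha^\wedge=3$ for $t^2$ and $\alpha^\wedge=10/3$ for $t^3$. It leaves the general case open, without a conjecture even for the polynomials~$t^m$.

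Further explicit pro-isomorphic zeta functions are computed in~\cite{BGS,MS}. For representation zeta functions of $\cT$-groups, Snocken~\cite{Sn} showed that every positive rational number is an abscissa of convergence.

\subsection{Main results and a question}
Our first theorem answers the question completely for pro-isomorphic subgroups.

\begin{theorem}\label{thm:all}\leavevmode
\begin{enumerate}
\item If $\Gamma$ is a non-cyclic $\cT$-group, then either $\zeta^\wedge_\Gamma(s)=1$ or $\alpha^\wedge(\Gamma)>1$.
\item Let $\alpha\in\Q_{>1}$ and $b\in\N$. There are a $\cT$-group $\Gamma$ and $a,n\in\N$ with $(a+1)/n=\alpha$ such that
\[
 \zeta^\wedge_{\Gamma,p}(s)=(1-p^{a-ns})^{-b}\qquad\text{for almost all primes $p$.}
\]
Moreover, $\sum_{j\le N}a^\wedge_j(\Gamma)\sim c\,N^\alpha(\log N)^{b-1}$ as $N\to\infty$, for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The finite values of $\alpha^\wedge$ on $\cT$-groups are precisely the rational numbers $\ge1$. The value $1$ is taken only by the infinite cyclic group.
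\end{corollary}

The groups in (2) come from a Lie algebra with only nilpotent derivations, acting on a long uniserial module with very few cocycles and endomorphisms. Their nilpotency class is unbounded. In class two the answer is different.

\begin{theorem}\label{thm:two}
Let $\mathcal S$ be the set of values of $\alpha^\wedge$ on $\cT$-groups of class two.
\begin{enumerate}
\item Every rational number $\ge5$ belongs to $\mathcal S$, and is realised by a $D^*$-group.
\item The elements of $\mathcal S$ below $5$ form a sequence increasing to~$5$. If $\Gamma$ has class two and its abelianisation has torsion-free rank $d\ge30$, then
\[
 \alpha^\wedge(\Gamma)\ge 5-\frac{18}{d+4},
\]
and this bound is attained for every even $d\ge 30$.
\end{enumerate}
In particular, the set of cluster points of $\mathcal S$ is the interval $[5,\infty)$.
\end{theorem}

The next result solves the problem raised in~\cite{BKO}.

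\begin{theorem}\label{thm:D}
Let $\Gamma$ be a $\Q$-indecomposable $D^*$-group of Hirsch length $2m+2$, associated to $f^\ell$, where $f$ is irreducible and $m=\ell\deg f\ge2$. Then
\[
 \alpha^\wedge(\Gamma)=\begin{cases}
 3&\text{if $m=2$,}\\[2pt]
 10/3&\text{if $\deg f=1$ and $m=3$,}\\[2pt]
 \dfrac{(m-1)(11m-4)}{2(m^2+m-3)}&\text{if $\deg f=1$ and $m\ge4$,}\\[8pt]
 \dfrac{5m+1}{m+2}&\text{if $\deg f\ge2$ and $m\ge3$.}
 \end{cases}
\]
\end{theorem}

The first two lines are known~\cite{GSS,BKO}, and the local zeta functions for $\ell=1$ are treated in~\cite{MS}. Our proof estimates the local zeta functions without computing them. It shows that the degrees for the polynomials $t^m$ tend to $11/2$.

For normal subgroups we determine the closure of the set of degrees.

\begin{theorem}\label{thm:normal}
The closure of the set of values of $\alpha^\nl$ on $\cT$-groups is $\{1\}\cup[2,\infty)$. The values on two-generator $\cT$-groups are already dense in $[2,\infty)$.
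\end{theorem}

We do not list the elements of $\mathcal S$ below $5$, and we have not been able to settle the following.

\begin{question}
Is every rational number $\ge2$ of the form $\alpha^\nl(\Gamma)$?
\end{question}

\subsection{Layout of the paper}
Section~\ref{sec:prelim} reduces the computation of $\alpha^\wedge$ to counting lattices at large split primes. The two parts of Theorem~\ref{thm:all} are proved in Sections~\ref{sec:gap} and~\ref{sec:real}. Sections~\ref{sec:two}, \ref{sec:D} and~\ref{sec:normal} contain the proofs of Theorems~\ref{thm:two}, \ref{thm:D} and~\ref{thm:normal}.

\subsection{Basic notation}
The derived algebra and the centre of a Lie algebra $\cL$ are denoted by $\cL'$ and $\Zen(\cL)$. If $L\subseteq\cL$ is a lattice and $W\subseteq\cL$ a subspace, we put $L_p=\Z_p\otimes L$ and $W_p=L_p\cap(\Q_p\otimes W)$. The $p$-adic valuation is $v_p$. Automorphisms act on the left, and implied constants never depend on~$p$.

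\section{Abscissae of convergence via resolution of singularities}\label{sec:prelim}

Let $\Gamma$ be a $\cT$-group of Hirsch length $h$, with rational Mal'cev Lie algebra~$\cL$. Every non-zero nilpotent Lie algebra of finite dimension over $\Q$ arises in this way. Put $d=\dim\cL/\cL'$. Fix a Lie lattice $L\subseteq\cL$ of full rank and a basis of $L$, and let $\G\le\GL_h$ be the algebraic automorphism group of~$\cL$.

The open subgroups of the pro-$p$ completion $\widehat\Gamma_p$ that are isomorphic to $\widehat\Gamma_p$ are the groups $g\widehat\Gamma_p\subseteq\widehat\Gamma_p$ with $g\in\G(\Q_p)$. Such a subgroup has index $|\det g|_p^{-1}$. Thus, for every $p$, the local factor $\zeta^\wedge_{\Gamma,p}(s)$ is the integral of $|\det g|_p^s$, against a left Haar measure, over a subset of $\G(\Q_p)$ which is bounded in $\Mat_h(\Q_p)$.

We call a lattice $gL_p\subseteq L_p$ with $g\in\G(\Q_p)$ a \emph{copy} of~$L_p$. For almost all $p$ we have
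\begin{equation}\label{eq:copies}
 \zeta^\wedge_{\Gamma,p}(s)=\sum_{\Lambda\text{ a copy of }L_p}|L_p:\Lambda|^{-s},
\end{equation}
and every copy arises from an element of the identity component $\G^\circ$; see \cite[\S\S3--4]{GSS} and \cite[Prop.~2.1]{dSL}.

The following proposition adapts the method of~\cite{dSG}. We include the proof because we need all three parts.

\begin{proposition}\label{pro:res}
If $\G$ is closed in $\Mat_h$, then $\zeta_\Gamma^\wedge(s)=1$. Otherwise the following hold.
\begin{enumerate}
\item The abscissa $\alpha=\alpha^\wedge(\Gamma)$ is rational and depends only on~$\cL$. Each local factor converges on a half-plane strictly larger than $\operatorname{Re}s>\alpha$.
\item Let $k$ be a number field. The product of the local factors over the primes that split completely in $k$, with finitely many omitted, also has abscissa~$\alpha$.
\item For given $h$ there are only finitely many possibilities for~$\alpha$.
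\end{enumerate}
\end{proposition}

\begin{proof}
If $g\widehat\Gamma_p\subseteq\widehat\Gamma_p$, then the positive powers of $g$ are bounded. When $\G$ is closed, they lie in a compact subset of $\G(\Q_p)$, and so $|\det g|_p=1$. This proves the first assertion.

Otherwise choose a resolution $Y$ of the closure of $\G$ in $\Mat_h$ which is an isomorphism over $\G$, and such that $Y\smallsetminus\G$ has simple normal crossings over $\overline\Q$. Let $E_i$ be the geometric components of $Y\smallsetminus\G$. Let $N_i\ge1$ and $\nu_i-1$ be the orders along $E_i$ of $\det$ and of a left-invariant gauge form. For real $s$ put $\lambda_i=\nu_i+N_is$. A bounded subset of $\G(\Q_p)$ is relatively compact in $Y(\Q_p)$. Hence every local factor converges when all $\lambda_i$ are positive.

Fix such an $s$, and let $p$ be a large prime. We integrate over the residue discs of $Y(\Z_p)$, as in~\cite{De}; components not defined over $\Q_p$ are treated in~\cite[\S4]{CLT}. The discs of the points of $\G(\F_p)$ together contribute~$1$. A point of $Y(\F_p)$ lying on exactly the $E_i$ with $i\in I\neq\varnothing$ contributes
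\[
 \asymp p^{|I|-\dim\G}\prod_{i\in I}p^{-\lambda_i}.
\]
There are $O(p^{\dim\G-|I|})$ such points. If $I=\{i\}$ and $p$ splits completely in a field of definition of $E_i$, there are $\gg p^{\dim\G-1}$ of them. Thus $\zeta^\wedge_{\Gamma,p}(s)-1\ll\sum_ip^{-\lambda_i}$, with a matching lower bound at split primes. It follows that
\[
 \alpha=\max_i\,(1-\nu_i)/N_i,
\]
and that (1) and (2) hold.

The Lie brackets on an $h$-dimensional space form a variety over~$\Q$. Given an irreducible closed subvariety, carry out the construction of $Y$ over its function field. The construction spreads out over a dense open subset, on which the set of pairs $(N_i,\nu_i)$ is constant. Noetherian induction gives~(3).
\end{proof}

The gradings, subspaces and bases used in any one argument below are defined over some number field~$k$. We call $p$ \emph{good} if it splits completely in $k$ and avoids a suitable finite set depending on these data. Via an embedding $k\to\Q_p$, the data then induce gradings, direct summands and bases of~$L_p$. By Proposition~\ref{pro:res}, only good primes matter for $\alpha^\wedge(\Gamma)$. In particular,
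\begin{equation}\label{eq:lower}
 \text{if $L_p$ has $\ge p^a$ copies of index $p^w$ for all good $p$, then }\alpha^\wedge(\Gamma)\ge\frac{a+1}{w}.
\end{equation}

Suppose finally that $\cL=V\oplus Z$ has class two, with $Z=\cL'=\Zen(\cL)$. Then $\G$ is the semidirect product of the group of graded automorphisms with $\Hom(V,Z)$. So each copy of $L_p$ has an associated \emph{graded copy} $\Lambda_V\oplus\Lambda_Z$ of the same index, and
\begin{equation}\label{eq:central}
 \text{each graded copy $\Lambda_V\oplus\Lambda_Z$ arises from exactly $|Z_p:\Lambda_Z|^{d}$ copies.}
\end{equation}

\section{A lower bound for pro-isomorphic growth}\label{sec:gap}

\begin{lemma}\label{lem:abelian}
If $\Zen(\cL)\not\subseteq\cL'$, then $\alpha^\wedge(\Gamma)\ge d$.
\end{lemma}

\begin{proof}
Write $\cL=M\times\Q z$. Each linear form $\varphi$ on $M/M'$ gives an automorphism with $u\mapsto u+\varphi(u)z$ for $u\in M$, and $z\mapsto pz$. Integral forms $\varphi$ yield $p^{d-1}$ distinct copies of index~$p$. Now apply~\eqref{eq:lower}.
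\end{proof}

The automorphisms $\tau_z$ in the next proof are those of the classical argument that a nilpotent Lie algebra has an outer derivation; see~\cite{Ja}.

\begin{proposition}\label{pro:gap}
Suppose that $\Zen(\cL)\subseteq\cL'$. Let $k\otimes\cL=\bigoplus_{j\ge0}\cL_j$ be a grading over a number field $k$, of weight $w=\sum_jj\dim\cL_j>0$. Then, for good $p$, there are at least $p^w$ copies of $L_p$ of index~$p^w$.
\end{proposition}

\begin{proof}
Write $k\otimes\cL=M\oplus kx$, where $M$ is a graded ideal containing the derived algebra and $x$ is homogeneous, of degree $j$, say. An element outside $M$ that centralises $M$ would be central, contrary to the hypothesis. So the centraliser of $M$ is $C=\Zen(M)$, a graded subspace.

Let $\xi$ be the automorphism acting as $p^i$ in degree $i$, and put $p^u=|C_p:\xi C_p|$. For $z\in\Q_p\otimes C$, there is an automorphism $\tau_z$ which is the identity on $M$ and maps $x$ to $x+z$. For $z\in C_p$ we obtain the copy
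\[
 \tau_{p^{-j}z}\,\xi L_p=\xi M_p\oplus\Z_p(p^jx+z).
\]
This gives $p^u$ distinct copies of index $p^w$, each meeting $M_p$ in $\xi M_p$.

Next we move $\xi M_p$ by inner automorphisms. An element $y\in L_p$ normalises $\xi M_p$ if and only if $[\xi^{-1}y,M_p]\subseteq M_p$. For good $p$, this means that $\xi^{-1}y\in L_p+\Q_p\otimes C$. So the normaliser of $\xi M_p$ in $L_p$ is $\xi L_p+C_p$, of index $p^{w-u}$. By the Lazard correspondence, for $p>h$, the orbit of $\xi M_p$ under $\exp(\ad L_p)$ has $p^{w-u}$ elements.

These inner automorphisms preserve $L_p$ and $M_p$. Hence every lattice in the orbit is the intersection of $M_p$ with at least $p^u$ copies of index~$p^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
As $\Gamma$ is not cyclic, $d\ge2$. By Lemma~\ref{lem:abelian} we may assume that $\Zen(\cL)\subseteq\cL'$.

If $\zeta_\Gamma^\wedge(s)\ne1$, there are a prime $p$ and $g\in\G(\Q_p)$ with $g\widehat\Gamma_p\subsetneq\widehat\Gamma_p$. The eigenvalues of $g$ have non-negative valuations, not all zero. Group the generalised eigenspaces by valuation and clear denominators. This gives a non-negative grading of $\overline{\Q}_p\otimes\cL$ of some weight $w>0$. By the Nullstellensatz, such a grading exists over a number field. Proposition~\ref{pro:gap} and~\eqref{eq:lower} give $\alpha^\wedge(\Gamma)\ge1+1/w$.
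\end{proof}

\section{Groups with prescribed pro-isomorphic growth}\label{sec:real}

\subsection{A rigid Lie algebra and a uniserial module}
Let $n\ge4$ and $\eta=T^n+T^{n+1}$. Let $F=\Q x\oplus\Q y\oplus F'$ be the nilpotent Lie algebra whose derived algebra $F'$ is abelian and free of rank one over $\Q[T]/(T^{n+2})$, with generator $w$, and in which
\[
 [x,y]=w,\qquad[x,v]=Tv,\qquad[y,v]=\eta v\qquad(v\in F').
\]
Its centre is spanned by $T^{n+1}w$.

\begin{lemma}\label{lem:rigid}
Every derivation of a direct power of $F$ is nilpotent.
\end{lemma}

\begin{proof}
Consider an automorphism of $F$ over $\overline\Q$, acting modulo $F'$ by $x\mapsto ax+by$ and $y\mapsto cx+ey$. It preserves the relation $\ad y=(\ad x)^n+(\ad x)^{n+1}$, which holds on~$F'$. Hence
\[
 cT+e\eta\equiv(aT+b\eta)^n+(aT+b\eta)^{n+1}\equiv a^nT^n+a^{n+1}T^{n+1}\pmod{T^{n+2}}.
\]
So $c=0$ and $e=a^n=a^{n+1}$, whence $a=e=1$. Therefore derivations of $F$ are nilpotent on $F/F'$.

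For a derivation of a direct power, the components between distinct factors have central image, and so vanish modulo the derived algebra. The derivation is thus nilpotent on the abelianisation, and hence nilpotent.
\end{proof}

Fix $q\in\{2,3\}$. Let $x$ act on $U=\Q[t]/(t^n)$ as $t^q\frac{d}{dt}$, and let $y$ act as multiplication by~$t$. Then $T^jw$ acts as multiplication by a scalar multiple of $t^{q+j(q-1)}$. In particular $T^nw$ acts trivially, so $U$ is an $F$-module. Its invariants are spanned by $t^{n-1}$.

\begin{lemma}\label{lem:U}\leavevmode
\begin{enumerate}
\item The algebra $\End_F(U)$ is spanned by the multiplications by $1$ and by $t^{n-q+1},\dots,t^{n-1}$.
\item The space of cocycles $Z^1(F,U)$ has dimension $n+2$.
\item Every $F$-homomorphism from $U$ to the adjoint module $F$ kills $tU$ and has central image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An endomorphism commuting with $y$ is multiplication by some $\varphi\in U$. It commutes with $x$ if and only if $t^q\,d\varphi/dt=0$ in~$U$.

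(2) A cocycle $c$ is determined by $c(x)$ and $c(y)$. It maps the $j$th term of the lower central series into $t^{j-1}U$, so it kills $[y,w]=\eta w$. If $c(y)=0$, this says that $t^2c(x)=0$. Conversely, let $u\in U$ satisfy $t^2u=0$. The assignments
\[
 c(x)=u,\qquad c(y)=0,\qquad c(w)=-tu,\qquad c(TF')=0
\]
define a cocycle, because $F'u=0$ and $tu$ is invariant. So the cocycles with $c(y)=0$ form a space of dimension~$2$.

The formulae defining the action also make $t^{-1}\Q[t]/t^n\Q[t]$ an $F$-module, which $F$ maps into $U$. The coboundaries of its elements are cocycles with values in $U$, and they realise every value of~$c(y)$.

(3) Let $\delta\colon U\to F$ be a homomorphism. As $x$ kills $1\in U$, the element $\delta(1)$ centralises~$x$. So $\delta(1)\in\lambda x+\Zen(F)$ for some $\lambda\in\Q$, and $\delta(t)=[y,\delta(1)]=-\lambda w$. The operators $x$ and $y^{q-1}$ agree on $t\in U$. Thus $\lambda Tw=\lambda\eta^{q-1}w$, and $\lambda=0$.
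\end{proof}

\subsection{Counting copies}
Let $b\ge1$ and $r\ge0$. Put
\[
 Q=F_1\times\dots\times F_{b+r},\qquad A=U_1\oplus\dots\oplus U_b,\qquad\cL=Q\ltimes A.
\]
Here each $F_i$ is isomorphic to $F$, and $A$ is abelian. The factor $F_i$ acts on $U_i=U$ as above, and trivially on $U_j$ for $j\ne i$. The Lie algebra $\cL$ is nilpotent, and its centre $\Zen(Q)\oplus A^Q$ lies in~$\cL'$.

\begin{proposition}\label{pro:real}
Let $\Gamma$ be a $\cT$-group with Lie algebra $\cL$, and put $a=n+3b+2r+q-2$. Then $\zeta^\wedge_{\Gamma,p}(s)=(1-p^{a-ns})^{-b}$ for almost all~$p$.
\end{proposition}

\begin{proof}
All data in this proof are defined over $\Q$, so almost all primes are good.

\emph{Step 1: the identity component.} The component $A\to\cL/A=Q$ of a derivation of $\cL$ is a $Q$-homomorphism. It lies in $\Hom(A/[Q,A],\Zen(Q))$. For its part $U_i\to F_i$ this is Lemma~\ref{lem:U}(3). For $U_i\to F_j$ with $j\ne i$ it holds because $F_j$ acts trivially on $U_i$ and $F_i$ acts trivially on $F_j$.

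Extend the maps $\psi\in\Hom(A/[Q,A],\Zen(Q))$ by zero on~$Q$. The maps $1+\psi$ form a group $\mathbf C$ of automorphisms. Let $\mathbf H$ be the identity component of the stabiliser of $A$ in~$\G$. The normal vector subgroup $1+\Hom(\cL/\cL',\Zen(\cL))$ of $\G$ is the direct product of $\mathbf C$ and its intersection with $\mathbf H$. Comparing Lie algebras, we obtain $\G^\circ=\mathbf H\mathbf C$. As $\mathbf H\cap\mathbf C=1$, the same decomposition holds for $\Q_p$-points.

\emph{Step 2: normalising a copy.} Suppose that $g=g_1(1+\psi)$, with $g_1\in\mathbf H(\Q_p)$, maps $L_p$ into itself. The automorphism $\bar g_1$ induced on $Q$ is integral, and it is unipotent by Lemma~\ref{lem:rigid}. So it preserves the lattice $Q_p$. Since $\bar g_1\psi$ is integral, so is $\psi$, and $gL_p=g_1L_p$.

The kernel of the action of $\mathbf H$ on $Q$ is the connected group $Z^1(Q,A)\rtimes E^\times$, where $E=\End_Q(A)$. By Lang's theorem and Hensel's lemma, $\bar g_1$ therefore lifts to $\mathbf H(\Z_p)$ for almost all~$p$. So we may assume that $\bar g_1=1$. The copies of $L_p$ are thus the lattices
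\[
 \{u+c(u)\mid u\in Q_p\}\oplus\epsilon A_p,
\]
where $c\in Z^1(Q_p,A_p)$, and $\epsilon\in E_p=\End_{Q_p}(A_p)$ is invertible over~$\Q_p$. Such a lattice determines, and is determined by, the coset $\epsilon E_p^\times$ and the class of $c$ modulo $\epsilon Z^1(Q_p,A_p)$.

\emph{Step 3: the count.} For $i\ne j$, a $Q$-homomorphism $U_i\to U_j$ kills $tU_i$ and has invariant image, so these homomorphisms form a line. With Lemma~\ref{lem:U}(1) we get $E=\Q^b\oplus J$, where $J^2=0$. The elements of $J$ with image in a given $U_i$ form a space of dimension $b+q-2$.

We may take $\epsilon\in D+J_p$, where $D=\diag(p^{e_1},\dots,p^{e_b})$ with $e_i\ge0$. The coset $\epsilon E_p^\times$ then corresponds to $D$ and the class of $\epsilon$ modulo $DJ_p$. Putting $e=\sum e_i$, we find $p^{(b+q-2)e}$ cosets for each~$D$.

A cocycle $Q\to U_i$ consists of a cocycle on $F_i$ and of homomorphisms from the other factors to the line $U_i^{Q}$. By Lemma~\ref{lem:U}(2), therefore, $\dim Z^1(Q,U_i)=n+2(b+r)$. So there are $p^{(n+2b+2r)e}$ classes of cocycles for each coset.

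Each $D$ thus accounts for $p^{ae}$ copies, all of index $p^{ne}$. Summing over $e_1,\dots,e_b$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(2)]
Choose $n\ge4$ such that $n\alpha$ is an integer and $n\alpha\ge n+3b+1$. Then choose $r\ge0$ and $q\in\{2,3\}$ with $a+1=n\alpha$.

By Propositions~\ref{pro:real} and~\ref{pro:res}(1), we have $\zeta^\wedge_\Gamma(s)=\zeta(ns-a)^b\,\theta(s)$. Here $\theta$ is a finite Euler product, holomorphic on a half-plane strictly larger than $\operatorname{Re}s>\alpha$, with $\theta(\alpha)>0$. The Tauberian theorem \cite[Thm.~4.20]{dSG} gives the asymptotic formula.
\end{proof}

\section{The degrees in nilpotency class two}\label{sec:two}

\subsection{A family of $D^*$-groups}
Let $r\ge3$ and $k_1,\dots,k_r\in\N$, and put $m=\sum k_i$. Let $(V_i,\omega_i)$ be symplectic $\Q$-spaces of dimensions $2k_i$. Choose pairwise non-proportional vectors $z_1,\dots,z_r$ in $Z=\Q^2$. Define $\cL=\bigoplus V_i\oplus Z$ by letting $Z$ be central and putting
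\[
 [u,v]=\omega_i(u,v)z_i\quad(u,v\in V_i),\qquad[V_i,V_j]=0\quad(i\ne j).
\]

\begin{proposition}\label{pro:family}
A $\cT$-group $\Gamma$ with this Lie algebra satisfies
\[
 \alpha^\wedge(\Gamma)=5+\frac{\kappa-9}{m+2},\qquad\text{where }\kappa=\sum_i\binom{k_i}{2}.
\]
\end{proposition}

\begin{proof}
A non-zero linear form $\lambda$ on $Z$ makes $\lambda\circ[\cdot,\cdot]$ degenerate on $V=\bigoplus V_i$ precisely when it kills some $z_i$. The radical is then $V_i$. So $\G^\circ$ fixes at least three lines in $Z$ and hence acts on $Z$ by scalars. Its graded part consists of the tuples of symplectic similitudes of the $V_i$ with a common multiplier.

Let $n_k(e)$ be the number of sublattices of $\Z_p^{2k}$ that are images under a similitude with multiplier~$p^e$. Then $n_k(1)\ge p^{k(k+1)/2}$, as $n_k(1)$ counts the Lagrangian subspaces of $\F_p^{2k}$. The Cartan decomposition gives $n_k(e)\ll(e+1)^kp^{ek(k+1)/2}$. By~\eqref{eq:central}, for good~$p$,
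\[
 \zeta^\wedge_{\Gamma,p}(s)=\sum_{e\ge0}p^{4me-(m+2)es}\prod_in_{k_i}(e).
\]
Since $\sum_i k_i(k_i+1)/2=m+\kappa$, the abscissa is $(5m+\kappa+1)/(m+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(1)]
Let $\rho\in\Q_{\ge0}$. Choose $m$ large such that $\kappa=9+\rho(m+2)$ is an integer. By Gauss's theorem on triangular numbers, $\kappa=\binom{k_1}2+\binom{k_2}2+\binom{k_3}2$ with $1\le k_i=O(\sqrt m)$. Append further parts $k_i=1$ until their sum is~$m$. Proposition~\ref{pro:family} gives $\alpha^\wedge(\Gamma)=5+\rho$.
\end{proof}

\subsection{The threshold}
Let $\cL=V\oplus Z$ have class two, with $Z=\cL'=\Zen(\cL)$ of dimension $d'\le2$. By the classification of pairs of alternating forms~\cite{Sc,GS}, we can write $V=V_1\oplus V_2$ with $[V_1,V_1]=[V_2,V_2]=0$. Put $d_i=\dim V_i$, and arrange that $d_1\le d_2$. As $V_2$ embeds in $\Hom(V_1,Z)$, we have $d_2\le d'd_1$.

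\begin{lemma}\label{lem:pencil}
In this situation,
\[
 \alpha^\wedge(\Gamma)\ge\frac{dd'+d_1d_2-d'\binom{d_1}2+1}{d_2+d'}.
\]
For $d'=2$ the right-hand side equals $5+\big((d_1-3)(d_2-d_1)-9\big)/(d_2+2)$.
\end{lemma}

\begin{proof}
The map that fixes $V_1$ and multiplies $V_2\oplus Z$ by $p$ is an automorphism. Its image is a graded copy of index $p^{d_2+d'}$.

Now consider linear maps $\varphi\colon V_1\to V_2$ with $[\varphi u,v]+[u,\varphi v]=0$ for all $u,v\in V_1$. These are at most $d'\binom{d_1}2$ linear conditions. Extended by zero on $V_2\oplus Z$, each such map yields an automorphism $1+\varphi$. Integral maps $\varphi$ that differ modulo $p$ carry our graded copy to different graded copies. Now apply \eqref{eq:central} and~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(2)]
Let $\Gamma$ have class two, with $d\ge30$. By Lemma~\ref{lem:abelian} we may assume that $\Zen(\cL)=\cL'$, of dimension $d'$, say.

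Suppose that $d'\ge3$. The graded copy $pV_p\oplus p^2Z_p$, together with \eqref{eq:central} and~\eqref{eq:lower}, gives
\[
 \alpha^\wedge(\Gamma)\ge\frac{2dd'}{d+2d'}\ge\frac{6d}{d+6}\ge5.
\]
If $d'=1$, then $d_1=d_2=d/2$, and Lemma~\ref{lem:pencil} gives $\alpha^\wedge(\Gamma)\ge d/4>5$. If $d'=2$, then $d_1\ge d/3>3$ and $d_2\ge d/2$. So Lemma~\ref{lem:pencil} gives $\alpha^\wedge(\Gamma)\ge5-18/(d+4)$. For even $d$, equality holds for the groups of Proposition~\ref{pro:family} with all $k_i=1$.

Consequently, for every $\epsilon>0$, the class-two groups with $\alpha^\wedge(\Gamma)<5-\epsilon$ have bounded $d$, and hence bounded Hirsch length. By Proposition~\ref{pro:res}(3), they contribute only finitely many elements to~$\mathcal S$. The numbers $5-18/(d+4)$ show that $\mathcal S$ has infinitely many elements below~$5$.
\end{proof}

\section{Indecomposable $D^*$-groups of even Hirsch length}\label{sec:D}

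The Lie algebra associated to $f^\ell$ has basis $x_1,\dots,x_m,y_1,\dots,y_m,z_1,z_2$. Its non-zero brackets are determined by $[x_i,y_j]=\delta_{ij}z_1+K_{ij}z_2$, where $K$ is the companion matrix of $f^\ell$. We use two results of~\cite{BKO}.
\begin{itemize}
\item The graded automorphisms that fix the centre $Z$ pointwise form the group $\SL_2$ over the algebra generated by~$K$ \cite[Thm.~2.3]{BKO}.
\item For $f^\ell=t^m$, the image of $\G$ in $\GL(Z)$ is a Borel subgroup \cite[Thm.~1.10]{BKO}.
\end{itemize}

\subsection{A single Jordan block}
Let $f=t$ and $R=\Q_p[t]/(t^\ell)$. Identify $\Q_p\otimes V$ with $R^2$ by $x_i=(t^{i-1},0)$ and $y_j=(0,t^{\ell-j})$. The coordinates of $[u,v]$ with respect to $z_1,z_2$ are then the coefficients of $t^{\ell-1}$ and $t^{\ell-2}$ in $\det(u,v)$.

Let $\delta,\nu\in\Q_p^\times$ and $c\in\Q_p$. Put $\phi=\nu t/(1+ct)$, and let $g\in\GL_2(R)$ satisfy $\det g=\delta(1+ct)^{\ell-3}$. For $\ell\ge2$, consider the map
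\begin{equation}\label{eq:aut}
 u(t)\mapsto g\,u(\phi),\qquad z_1\mapsto\delta\nu^{\ell-1}z_1,\qquad z_2\mapsto\delta\nu^{\ell-2}(z_2-cz_1).
\end{equation}
It is an automorphism. Indeed, if $\det(u,v)=t^j$, then the images of $u$ and $v$ have determinant $\delta\nu^jt^j(1+ct)^{\ell-3-j}$, and this is a polynomial of degree at most $\ell-3$ when $j\le\ell-3$. By the results just quoted, every graded automorphism has the form~\eqref{eq:aut}. Its determinant on $R^2$ is $(\delta\nu^{\ell-1})^\ell$.

Put $R_0=\Z_p[t]/(t^\ell)$ and $S=\Z_p[\phi]\subseteq R$. The image of $V_p=R_0^2$ under \eqref{eq:aut} is $gS^2$. We need the following formula of Rossmann~\cite{Ro}, in which $I$ runs over the ideals of finite index:
\begin{equation}\label{eq:ross}
 \sum_{I}|R_0:I|^{-s}=\prod_{j=1}^\ell(1-p^{j-1-js})^{-1}.
\end{equation}

\begin{lemma}\label{lem:block}
Let $\ell\ge1$. Fix $c\in\Q_p$, $\delta=p^a$ and $\nu=p^b$, where $a,b\in\Z$. The number of lattices $gS^2\subseteq R_0^2$ with $\det g=\delta(1+ct)^{\ell-3}$ is at most
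\[
 2^{\ell+1}\,p^{\ell a+3b\binom\ell2}.
\]
If $a=0$, $b=1$ and $c\in\Z_p$, the number is exactly $p^{3\binom\ell2}$.
\end{lemma}

\begin{proof}
Put $\Delta=\delta(1+ct)^{\ell-3}$, a unit of $R$. The lattices correspond to cosets $g\SL_2(S)$ in the fibre $\{\det g=\Delta\}$, and these cosets lie in $\Mat_2(R_0)$. Normalise the Haar measure on $R$ so that $R_0$ has measure $1$, and give the fibres of $\det$ their Leray measures.

The ring $S$ has measure $p^{-b\binom\ell2}$, so $\SL_2(S)$ has measure $(1-p^{-2})p^{-3b\binom\ell2}$. Left multiplication by $g$ scales the measure on $\Mat_2(R)$ by $p^{-2\ell a}$, while multiplication by $\Delta$ scales the measure on $R$ by $p^{-\ell a}$. Hence each coset has measure
\[
 (1-p^{-2})\,p^{-\ell a-3b\binom\ell2}.
\]
Let $\mu$ be the measure of $\{g\in\Mat_2(R_0)\mid\det g=\Delta\}$. In the special case of the lemma, $S\subseteq R_0$ and $\Delta\in R_0^\times$. So every such $g$ is allowed and $\mu=1-p^{-2}$, which proves the last assertion. In general it suffices to show that $\mu\le2^\ell$, and we may assume that $\Delta\in R_0$.

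Put $R_n=R_0/p^nR_0$. For large $n$, orthogonality of the additive characters $\chi$ of $R_n$ gives
\[
 \mu=|R_n|^{-3}\,\#\{g\in\Mat_2(R_n)\mid\det g=\Delta\}
 =\sum_\chi\overline{\chi(\Delta)}\Big(|R_n|^{-2}\sum_{u,v\in R_n}\chi(uv)\Big)^2.
\]
The expression in brackets equals $|R_n:I_\chi|^{-1}$, where $I_\chi$ is the largest ideal in $\ker\chi$. An ideal $I$ arises as $I_\chi$ for at most $|R_n:I|$ characters. By~\eqref{eq:ross}, $\mu\le\sum_I|R_0:I|^{-1}=(1-p^{-1})^{-\ell}\le2^\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D} for $\deg f=1$}
After a change of basis in $Z$ we have $f^\ell=t^m$. The cases $m=2,3$ are \cite[Cor.~1.2 and 1.4]{BKO}, so let $m\ge4$. Put
\[
 A=2m(2m-3)+3\tbinom m2+1,\qquad B=m^2+m-3,\qquad\alpha=\frac{A+1}{B}.
\]
Then $\alpha$ is the value stated in the theorem. We will use that
\[
 \epsilon:=(m+2)\alpha-5m-1=\frac{m^3-5m^2+2m+14}{2B}>0.
\]

Compose \eqref{eq:aut} on the right with integral automorphisms. This does not change the associated copy, and it allows us to take $\delta=p^a$ and $\nu=p^b$, and to change $c$ by any element of $p^b\Z_p$. The copy has index $p^{(m+2)a+Bb}$, and $|Z_p:\Lambda_Z|=p^{2a+(2m-3)b}$.

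Let $(a,b)\ne(0,0)$, and suppose that \eqref{eq:aut} is integral. As $g$ and $\det g$ are integral, $a\ge0$. We claim that $v_p(c)\ge-\gamma$, where
\[
 \gamma=\begin{cases}a&\text{if $b\ge1$,}\\ \lfloor a/2\rfloor&\text{if $b=0$,}\\ a+(m-2)b&\text{if $b\le-1$.}\end{cases}
\]
For $b\ge1$, use the coefficient $p^ac^{m-3}$ of $\det g$. For $b\le-1$, use the image of $z_2$. For $b=0$, write $g=g_0+g_1t+\cdots$. Both $g$ and $g\phi=g_0t+(g_1-cg_0)t^2+\cdots$ are integral, so $cg_0$ is integral, and so is its determinant $c^2p^a$. This proves the claim.

The admissible values of $c$ form a union of cosets of $p^b\Z_p$, so there are at most $p^{b+\gamma}$ classes. By Lemma~\ref{lem:block} and~\eqref{eq:central}, the pair $(a,b)$ accounts for $O(p^{5ma+Ab+\gamma})$ copies. At $s=\alpha$, their contribution to \eqref{eq:copies} is
\[
 \ll p^{-(1+\epsilon)a-b+\gamma}\le p^{-\epsilon a-\max\{1,|b|\}},
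\]
as one checks in each of the three cases. Summing over $(a,b)$, we get $\zeta^\wedge_{\Gamma,p}(s)-1\ll p^{-1-(s-\alpha)}$ for $s>\alpha$. Hence $\alpha^\wedge(\Gamma)\le\alpha$.

Conversely, take $(a,b)=(0,1)$. The $p$ classes of $c\in\Z_p$ modulo $p$ give distinct lattices~$\Lambda_Z$. By Lemma~\ref{lem:block} and~\eqref{eq:central}, there are at least $p^A$ copies of index $p^B$. Now \eqref{eq:lower} gives $\alpha^\wedge(\Gamma)\ge\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:D} for $\deg f\ge2$}
If $m=2$, then $\Gamma$ is commensurable with the Heisenberg group over the integers of a quadratic field~$k$. By \cite[Thm.~7.1]{GSS}, that group has zeta function $\zeta_k(2s-4)\zeta_k(2s-5)$, with abscissa~$3$.

Let $m\ge3$. Lemma~\ref{lem:pencil}, with $d_1=d_2=m$, gives $\alpha^\wedge(\Gamma)\ge(5m+1)/(m+2)$. It remains to prove the reverse inequality.

Let $p$ be good, so that $f$ has distinct roots $\lambda_j\in\Z_p$. The Jordan form of $K$ splits $V_p$ into $\deg f$ mutually commuting blocks. Each is of the kind studied above, with $z^{(j)}=z_1+\lambda_jz_2$ in the role of $z_1$. By~\eqref{eq:aut}, any vector not proportional to $z^{(j)}$ can be given the role of $z_2$.

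The group $\G^\circ$ fixes the lines spanned by the $z^{(j)}$, as their annihilators are the degenerate members of the pencil of commutator forms. Any element of $\GL(Z)$ fixing these lines lifts block by block. By \cite[Thm.~2.3]{BKO}, it follows that all graded automorphisms in $\G^\circ$ preserve the blocks.

Suppose that $\deg f\ge3$. Then $\G^\circ$ acts on $Z$ by scalars. For the scalar $p^a$, apply Lemma~\ref{lem:block} to each block with $b=c=0$. Together with \eqref{eq:central}, this gives $O(p^{5ma})$ copies, of index $p^{(m+2)a}$. The required bound follows.

Suppose that $\deg f=2$, so that $m=2\ell$ and $\ell\ge2$. Consider automorphisms with $z^{(j)}\mapsto p^{e_j}z^{(j)}$, and put $e=e_1+e_2$. On the two blocks we have $c=0$, and the parameters $(a_j,b_j)$ satisfy $b_1=-b_2=e_1-e_2$ and $a_1+a_2=e$. The determinant on block $j$ is $p^{\ell e_j}$. By Lemma~\ref{lem:block} and \eqref{eq:central}, the pair $(e_1,e_2)$ accounts for $O(p^{5\ell e})$ copies, of index $p^{(\ell+1)e}$.

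If some $e_j$ is zero, then block $j$ is mapped onto itself. Its brackets span $Z_p$, so $e=0$. Thus proper copies have $e\ge2$, and
\[
 \alpha^\wedge(\Gamma)\le\frac{10\ell+1}{2(\ell+1)}=\frac{5m+1}{m+2}.\tag*{\qed}
\]

\section{The degrees of normal subgroup growth}\label{sec:normal}

A non-cyclic $\cT$-group maps onto $\Z^2$, so it has $\alpha^\nl\ge2$, while $\alpha^\nl(\Z)=1$. It remains to prove density in $[2,\infty)$. By \cite[\S5]{dSG}, the number $\alpha^\nl(\Gamma)$ is the abscissa of the ideal zeta function of any full Lie lattice in the Mal'cev Lie algebra. We construct chains of central extensions along which this abscissa increases in small steps.

Let $r\ge2$ and $n=r^2$, and let $K$ be a set of $w$ odd integers in $[n/2,n)$. Put $A=\bigoplus_{i=0}^{n-1}\Z e_i$ and $Z=\bigoplus_{k\in K}\Z z_k$. Define a Lie lattice $M_K=\Z x\oplus A\oplus Z$ by letting $Z$ be central and putting
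\[
 [x,e_i]=e_{i+1},\qquad[e_i,e_j]=(-1)^iz_{i+j}.
\]
Here $e_n=0$, and $z_k=0$ for $k\notin K$. The bracket is alternating because the elements of $K$ are odd. The Jacobi identity reduces to $[e_{i+1},e_j]+[e_i,e_{j+1}]=0$, which holds.

The lattice $M_K$ is nilpotent and is generated by $x$ and $e_0$, so it corresponds to a two-generator $\cT$-group. Write $\alpha(K)\ge2$ for the abscissa of its ideal zeta function. We regard $A$ as the module $\Z[x]/(x^n)$.

\begin{lemma}\label{lem:ends}
We have $\alpha(\varnothing)=2$. If $w$ is even, then $\alpha(K)\ge w^2/(4n+4+2w)$.
\end{lemma}

\begin{proof}
An ideal of finite index in $\Z_p\otimes M_\varnothing$ has the form $J+\Z_p(p^cx+u)$, where $J\subseteq A_p$ is a submodule and $xu\in J$. There are at most $|A_p:J|$ choices for $u$ modulo~$J$. By~\eqref{eq:ross}, the ideal zeta function is dominated by $\zeta(s)\prod_{j=1}^n\zeta(j(s-1)-j+1)$, which converges for $s>2$.

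Every subgroup between $pM_K$ and $pM_K+Z$ is an ideal. At least $p^{w^2/4}$ of these subgroups have index $p^{n+1+w/2}$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{pro:step}
Let $k\in K$, and put $\epsilon=2w/n+3/r$. Then
\[
 \alpha(K\smallsetminus\{k\})\le\alpha(K)\le\alpha(K\smallsetminus\{k\})+\epsilon.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $M_{K\smallsetminus\{k\}}$ is a quotient of $M_K$. For the second, put $M=\Z_p\otimes M_K$ and $\overline M=M/\Z_pz_k$. Fix an ideal $\overline\Lambda$ of $\overline M$ of index $p^l$. We count the ideals $\Lambda$ of $M$ with image $\overline\Lambda$ and with $\Lambda\cap\Z_pz_k=p^e\Z_pz_k$. They have index $p^{l+e}$, and there is exactly one for $e=0$.

Let $J\subseteq A_p$ be the projection of $\Lambda\cap(A_p\oplus Z_p)$. It is a submodule of index at most $p^l$, and it depends only on $\overline\Lambda$. Suppose that $e\ge1$.

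\emph{Step 1: we have $l\ge en/2$.} There is a character $\chi$ of $Z_p$ which is trivial on $\Lambda\cap Z_p$ and has order $p^{e'}$ with $e'\ge e$. View $\chi$ as a surjection onto $\Z/p^{e'}\Z$. Let $k_0\in K$ be the largest index for which $\chi(z_{k_0})$ is a unit. Modulo $p$, the matrix $(\chi([e_i,e_j]))_{0\le i,j\le k_0}$ is anti-triangular, with units on the anti-diagonal. So the radical of the form $\chi\circ[\cdot,\cdot]$ has index at least $p^{e'(k_0+1)}$ in $A_p$. This radical contains $J$, and $k_0\ge n/2$.

\emph{Step 2: there are at most $p^{\epsilon l}$ ideals for each $e$.} Any two of them differ by a homomorphism $\overline\Lambda\to\Z/p^e\Z$ which vanishes on $[\overline\Lambda,\overline M]$. Filter $\overline\Lambda$ by its intersections with the images of $Z_p$ and $A_p\oplus Z_p$. The factors are a lattice of rank $w-1$, the module $J$, and a lattice of rank~$1$. So the number of such homomorphisms is at most
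\[
 p^{ew}\,|\Hom(J/xJ,\Z/p^e\Z)|.
\]
Put $J_i=J\cap x^iA_p$, and let $p^{a_i}\Z_p$ be the set of $e_i$-coordinates of elements of $J_i$. Then $a_0\ge a_1\ge\dots\ge a_{n-1}$ and $\sum a_i\le l$, so $a_{r-1}\le l/r$. The quotient $J/J_r$ has rank $r$, and $J_r/xJ_{r-1}$ has order $p^{a_{r-1}-a_{n-1}}$. Hence $|\Hom(J/xJ,\Z/p^e\Z)|\le p^{er+l/r}$. By Step~1,
\[
 e(w+r)+l/r\le\big(2(w+r)/n+1/r\big)\,l=\epsilon l .
\]

If some ideal with $e\ge1$ lies above $\overline\Lambda$, then $\epsilon l\ge1$ by Step~1. So, for real $s\ge2$, the ideals above $\overline\Lambda$ then contribute at most
\[
 p^{-ls}\Big(1+p^{\epsilon l}\sum_{e\ge1}p^{-es}\Big)\le p^{-l(s-\epsilon)}.
\]
The final bound is trivially valid otherwise. Thus the local ideal zeta function of $M$ at $s$ is at most that of $\overline M$ at $s-\epsilon$, for every prime~$p$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
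Fix an even $C\in\N$. For large $r$, there is a chain $\varnothing=K_0\subset K_1\subset\dots\subset K_{Cr}$ of sets as above, with $|K_i|=i$. By Proposition~\ref{pro:step}, the numbers $\alpha(K_i)$ increase in steps of size at most $(2C+3)/r$. By Lemma~\ref{lem:ends}, they start at $2$ and end at a value of at least $C^2/4-o(1)$ as $r\to\infty$. So the closure of the set of all $\alpha(K)$ contains $[2,C^2/4]$. As $C$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} M.~N. Berman, I.~Glazer and M.~M. Schein, \emph{Pro-isomorphic zeta functions of nilpotent groups and Lie rings under base extension}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{BKO18} M.~N. Berman, B.~Klopsch and U.~Onn, \emph{A family of class-2 nilpotent groups, their automorphisms and pro-isomorphic zeta functions}, Math. Z. \textbf{290} (2018).

\bibitem{BKO} M.~N. Berman, B.~Klopsch and U.~Onn, \emph{On pro-isomorphic zeta functions of $D^*$-groups of even Hirsch length}, arXiv preprint, first version November 2015.

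\bibitem{CLT} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math. \textbf{2} (2010).

\bibitem{De} J.~Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. \textbf{109} (1987).

\bibitem{dSG} M.~du Sautoy and F.~Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. (2) \textbf{152} (2000).

\bibitem{dSL} M.~du Sautoy and A.~Lubotzky, \emph{Functional equations and uniformity for local zeta functions of nilpotent groups}, Amer. J. Math. \textbf{118} (1996).

\bibitem{GS} F.~Grunewald and D.~Segal, \emph{Reflections on the classification of torsion-free nilpotent groups}, in: Group theory: essays for Philip Hall, Academic Press, 1984.

\bibitem{GSS} F.~Grunewald, D.~Segal and G.~C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988).

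\bibitem{HMR} E.~Hrushovski, B.~Martin and S.~Rideau, \emph{Definable equivalence relations and zeta functions of groups}, with an appendix by R.~Cluckers, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem{Ja} N.~Jacobson, \emph{A note on automorphisms and derivations of Lie algebras}, Proc. Amer. Math. Soc. \textbf{6} (1955).

\bibitem{Kl} B.~Klopsch, \emph{Linear bounds for the degree of subgroup growth in terms of the Hirsch length}, Bull. London Math. Soc. \textbf{32} (2000).

\bibitem{MS} Y.~Moadim Lesimcha and M.~M. Schein, \emph{Pro-isomorphic zeta functions of some $D^*$ Lie lattices of even rank}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{Ro} T.~Rossmann, \emph{Enumerating submodules invariant under an endomorphism}, Math. Ann. \textbf{368} (2017).

\bibitem{Sc} R.~Scharlau, \emph{Paare alternierender Formen}, Math. Z. \textbf{147} (1976).

\bibitem{Sn} R.~Snocken, \emph{Zeta functions of groups and rings}, PhD thesis, University of Southampton.

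\end{thebibliography}

\end{document}
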